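\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[totalwidth=16.5cm,totalheight=23.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\scri}{\mathscr{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\nn}{\mathsf{n}}

\begin{document}

\title{Poincar\'e Operators and Tractor Connections on\\ Conformal Carroll Manifolds with Shear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herfray showed that the asymptotic shear at null-infinity, viewed as a ``Poincar\'e operator'', is equivalent to a null-normal tractor connection. His theorem assumes that the degenerate conformal metric is constant along the null generators and, in dimension $n\geq4$, it covers only part of the operators. We remove both restrictions. On an arbitrary conformal Carroll manifold of dimension $n\geq3$ we define Poincar\'e operators, which are locally the transverse shears induced by all possible embeddings as a null hypersurface. We prove that they are in one-to-one correspondence with null-normal tractor connections on the bundle of hyperplanes transverse to the generators. The shear of the generators becomes a component of the torsion, and no assumption is made on its rank. Herfray's connections are exactly those which preserve the infinity tractor and descend to the manifold itself. An example shows that no natural construction on the manifold itself can cover all operators. As an application, a non-zero shear lowers the maximal number of symmetries from $\frac12(n+1)(n+2)$ to $\frac12n(n-1)+1$, and this bound is attained.
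\end{abstract}

\section{Introduction: motivations and main results}

\subsection{Radiative data as a connection}

The conformal boundary of an asymptotically flat space-time is a null hypersurface. Since the work of Geroch and Ashtekar \cite{Geroch,Ashtekar} its geometry has been described in two layers: a kinematical background, and a connection-like object which carries the radiation. The first layer can be abstracted as follows \cite{DGH}.

\begin{Definition}[Conformal Carroll manifold]
A conformal Carroll structure $(\bm h,\bm n)$ on an $n$-dimensional manifold $\scri$ is a class of pairs $(h,\nn)\sim(\Omega^2h,\Omega^{-1}\nn)$, with $\Omega$ a positive function. Here $h$ is a positive semi-definite symmetric tensor of rank $m=n-1$ and $\nn$ is a vector field spanning its kernel. The \emph{shear} of the structure is the trace-free tensor
\[
\sigma_{AB}=\tfrac12(\mathcal L_{\nn}h)_{AB}\big|_0
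\]
on the screen bundle $\cH=T\scri/\nn$.
\end{Definition}

At null-infinity Einstein's equations force $\sigma_{AB}=0$. Under this assumption Herfray \cite{H1} interpreted the \emph{asymptotic} shear $C_{AB}$ of the Bondi--Sachs expansion as a second order ``Poincar\'e operator'', whose zeros are the good cuts. He also adapted the tractor calculus of \cite{BEG} to the degenerate metric. His main theorem states that null-normal tractor connections are in one-to-one correspondence with
\begin{itemize}
\item all Poincar\'e operators, if $n=3$;
\item those Poincar\'e operators for which $-\frac12\partial_uC_{AB}$ is the trace-free Schouten tensor, if $n\geq4$.
\end{itemize}
The restriction to $\sigma_{AB}=0$ is singled out in \cite{H1} as a shortcoming. It is suggested there that the construction should extend, possibly in a generalised form, to every conformal Carroll manifold, and that $\sigma_{AB}=0$ should then reappear as an integrability condition. The present article carries this out. The question also has a physical side, since a null hypersurface at finite distance typically acquires shear when radiation crosses it.

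\subsection{Shear, torsion and the choice of a transverse hyperplane}

The connection of \cite{H1} has since been derived from the bulk \cite{H2} and placed in the framework of Cartan geometry \cite{H3}. For $n=3$, fully covariant versions were recently obtained by gauging the conformal Carroll algebra \cite{FPPV,Hartong}. The torsion-free connections of these works exist only if $\sigma_{AB}=0$, because the shear is intrinsic torsion \cite{BM}. Connections with such torsion appear in the gauging of \cite{BCFRR}, where the constraints are written in a frame that separates time from space. For Carroll structures whose intrinsic torsion has simple spectrum, \cite{KSS} constructs a canonical connection on the screen bundle and solves the generic equivalence problem. That construction does not apply where the shear vanishes. We are not aware of an earlier correspondence which contains the theorem of \cite{H1} and holds for arbitrary shear.

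The difficulty is easily stated. Let $\theta^A$ be the projection to the screen bundle. The simplest torsion compatible with a given shear is $\sigma^A{}_B\,\alpha\wedge\theta^B$, where $\alpha$ is a one-form with $\alpha(\nn)=1$. When $\sigma_{AB}\neq0$ this expression depends on the hyperplane $\ker\alpha$. We will therefore work with all such hyperplanes at once, on the \emph{bundle of slopes}
\[
\cN=\{\text{hyperplanes of }T\scri\text{ transverse to }\nn\}\longrightarrow\scri .
\]
At null-infinity, $\cN$ is the space of light rays which reach the boundary.

Passing to a space of directions is an old device, see \cite{Cap} for its general form. It underlies twistor CR manifolds \cite{LeBrun}, Lie contact structures \cite{SY}, and the conformal Cartan connections attached in \cite{GKNP} to pairs of second order equations of W\"unschmann type. The bundle $\cN$ also appears in \cite{MP}, where its sections label the splittings of a different Cartan geometry, modelled on the light cone. Good cuts of non-expanding horizons were studied in \cite{AN}. Our contribution is a normality condition on $\cN$ which is gauge invariant and uniquely solvable for every shear, together with its consequences.

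\subsection{Summary of the results}

Throughout, $n\geq3$. (For $n=2$ the shear vanishes identically.) A \emph{cut} is a local hypersurface of $\scri$ transverse to $\nn$. A \emph{well-adapted trivialisation} consists of a local representative and of coordinates $(u,y^A)$ such that
\begin{equation}\label{adapted}
\nn=\partial_u,\qquad h=h_{AB}(u,y)\,dy^Ady^B,\qquad \partial_uh_{AB}=2\sigma_{AB}.
\end{equation}
We write $\gamma^C_{AB}$ for the Christoffel symbols of $h_{AB}$ at fixed $u$. A field has weight $w$ if it is multiplied by $\Omega^w$ under a change of representative.

\begin{Definition}[Poincar\'e operator]\label{def:P}
A Poincar\'e operator $\cP$ assigns to each cut a trace-free symmetric tensor of weight one on that cut, in the following way. Near each point there is a well-adapted trivialisation in which, for the cut $u=G(y)$,
\begin{equation}\label{P}
\cP[G]_{AB}=\big(S_{AB}(G,y,\partial G)-\partial_A\partial_BG\big)\big|_0,
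\end{equation}
where
\begin{equation}\label{S}
S_{AB}(u,y,p)=\tfrac12C_{AB}+\gamma^C_{AB}p_C-2a_{(A}p_{B)}-\kappa\,p_Ap_B+2p_{(A}\sigma_{B)}{}^Cp_C-\tfrac12p^Cp_C\,\sigma_{AB}.
\end{equation}
The function $\kappa$, the covector $a_A$ and the trace-free symmetric tensor $C_{AB}$ depend arbitrarily on $(u,y)$.
\end{Definition}

The operators of \cite{H1} correspond to $\sigma_{AB}=0$, $\kappa=0$, $a_A=0$. Indeed, applying one of them to the scale $u-G$ and restricting to $u=G$ gives $\frac12C_{AB}-\nabla_A\nabla_B|_0G$. The larger class is dictated by Lorentzian geometry.

\begin{Proposition}[Poincar\'e operators and null hypersurfaces]\label{prop:hyp}
Let $(\scri,\bm h,\bm n)$ be embedded as a null hypersurface of a conformal Lorentzian manifold which induces $\bm h$. Assign to each cut its trace-free second fundamental form along the null normal $\ell$ with $g(\ell,\nn)=1$. This is a Poincar\'e operator, and locally every Poincar\'e operator arises in this way.
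\end{Proposition}

Tractor connections on $\cN$ are defined in Section \ref{s:tractors}. They act on a bundle of rank $n+2$ and preserve a degenerate metric, whose kernel is spanned by the ``infinity tractor'' $I$. Null-normality is a set of four algebraic conditions on the curvature (Definition \ref{def:normal}). Our main result is the following.

\begin{Theorem}[Poincar\'e operators and null-normal connections, arbitrary shear]\label{thm:main}
Let $(\scri,\bm h,\bm n)$ be any conformal Carroll manifold of dimension $n\geq3$. Poincar\'e operators are in one-to-one correspondence with isomorphism classes of null-normal tractor connections on $\cN$. The isomorphism between two such connections with the same operator is unique.
\end{Theorem}

The connection is given explicitly in Proposition \ref{prop:form}. It is equivalent to a Cartan connection for the Poincar\'e group, and the assumptions $\sigma_{AB}=0$, $\kappa=0$, $a_A=0$ of \cite{H1} amount to the vanishing of two components of its torsion (Proposition \ref{prop:poincare}). We then ask when the geometry can be brought back to $\scri$. Set
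\begin{equation}\label{Lambda}
\Lambda_A{}^B=\kappa\,\delta_A^B-\sigma_A{}^B .
\end{equation}

\begin{Theorem}[Descent]\label{thm:descent}
Let $D$ be the null-normal connection of $\cP$.
\begin{enumerate}
\item[(i)] $DI=0$ if and only if $\sigma_{AB}$, $\kappa$ and $a_A$ vanish. In this case $D$ is locally the pull-back of a connection on $\scri$ if and only if $n=3$ or $-\frac12\partial_uC_{AB}$ is the trace-free Schouten tensor. That connection is the one of \cite{H1}.
\item[(ii)] On the open set where $\Lambda$ is invertible, $D$ induces a natural tractor connection on $\scri$, which determines $\cP$. It preserves $I$ if and only if $\kappa=0$.
\item[(iii)] For every $n\geq3$ there is a conformal Carroll manifold with a Poincar\'e operator whose symmetry algebra preserves no tractor connection on $\scri$. Hence no natural construction of a tractor connection on $\scri$ applies to all Poincar\'e operators.
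\end{enumerate}
\end{Theorem}

\begin{Theorem}[Symmetry gap]\label{thm:gap}
Let $\scri$ be connected and let $\mathfrak s$ be the Lie algebra of infinitesimal symmetries of $(\bm h,\bm n,\cP)$. Then $\dim\mathfrak s\leq\frac12(n+1)(n+2)$. If the shear is non-zero at some point, then
\[
\dim\mathfrak s\leq\tfrac12n(n-1)+1 .
\]
Both bounds are attained for every $n\geq3$.
\end{Theorem}

\subsection{Organisation of the article}

Sections \ref{s:weak} and \ref{s:strong} describe the bundle of slopes and Poincar\'e operators. Section \ref{s:tractors} introduces tractors and the flat model. In Section \ref{s:normal} we solve the normality conditions and prove Theorem \ref{thm:main}. Theorems \ref{thm:descent} and \ref{thm:gap} are proved in Sections \ref{s:descent} and \ref{s:sym}.

\section{The weak structure and its bundle of slopes}\label{s:weak}

This section collects the objects which depend only on $(\bm h,\bm n)$. The indices $A,B,\dots$ refer to $\cH$ or to its pull-back to $\cN$. They are raised and lowered with the chosen representative $h_{AB}$.

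\subsection{Well-adapted trivialisations and canonical forms}

Under a rescaling, $\frac12h^{AB}(\mathcal L_\nn h)_{AB}$ becomes $\Omega^{-1}\big(\frac12h^{AB}(\mathcal L_\nn h)_{AB}+m\,\nn(\log\Omega)\big)$. It can therefore be set to zero locally by solving an ordinary differential equation. Straightening $\nn$ then gives \eqref{adapted}, so well-adapted trivialisations exist near every point.

The bundle $\cN$ carries the canonical projection $\theta^A\colon T\cN\to\cH$. It also carries a tautological one-form $\alpha$ of weight one. At a given hyperplane, $\alpha$ is the pull-back of the covector which annihilates that hyperplane and equals $1$ on $\nn$. A well-adapted trivialisation gives coordinates $(u,y^A,p_A)$ on $\cN$ in which
\[
\theta^A=dy^A,\qquad\alpha=du-p_Ady^A,\qquad d\alpha=\theta^A\wedge dp_A .
\]
A cut has a canonical lift $j$ to $\cN$, given by its tangent spaces, and $j^*\alpha=0$. For the cut $u=G(y)$ the lift is $p_A=\partial_AG$. We call a two-form \emph{horizontal} if it is a combination of the $\theta^A\wedge\theta^B$.

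\subsection{The screen connection}

Fix a well-adapted trivialisation and put $v_A=\partial_A+p_A\partial_u$. Replacing $\partial_A$ by $v_A$ in the Christoffel formula gives
\[
\Gamma^C_{AB}=\gamma^C_{AB}+2p_{(A}\sigma_{B)}{}^C-p^C\sigma_{AB}.
\]
The \emph{screen connection} on $\cH\to\cN$ is the connection $\nabla$ with connection form
\begin{equation}\label{screen}
\omega^A{}_B=\Gamma^A_{BC}\,\theta^C+\sigma^A{}_B\,\alpha .
\end{equation}
It preserves $h_{AB}$, because $dh_{AB}=v_C(h_{AB})\theta^C+2\sigma_{AB}\alpha$. It satisfies $d^\nabla\theta^A=\sigma^A{}_B\,\alpha\wedge\theta^B$. Its pull-back to any cut is the Levi-Civita connection of that cut.

\section{The strong structure: Poincar\'e operators in the presence of shear}\label{s:strong}

We now relate Definition \ref{def:P} to null hypersurfaces and show that it does not depend on the trivialisation. The way in which the transverse second fundamental form varies with the cut is classical, see for instance \cite{KLR}. We include the computation in order to fix conventions.

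\subsection{Transverse shear}

\begin{proof}[Proof of Proposition \ref{prop:hyp}]
Under $g\mapsto\Omega^2g$ we have $\ell\mapsto\Omega^{-1}\ell$, so the trace-free second fundamental form has weight one. Take any well-adapted trivialisation, and a metric $g$ in the conformal class which restricts to its representative $h$. Extend $(u,y)$ to coordinates $(x,u,y)$ such that $\scri=\{x=0\}$ and $g=2\,dx\,du+h$ at the points of $\scri$. The cut $u=G(y)$ has tangent vectors $v_A$, with $p_A=\partial_AG$, and null normal
\[
\ell=\partial_x-p^C\partial_C-\tfrac12p^Cp_C\,\partial_u .
\]
Contract the Christoffel symbols of the first kind of $g$ with $v_A$ and $v_B$. The $x$, $C$ and $u$ components of the result are respectively
\[
-\tfrac12(\partial_xg)(v_A,v_B),\qquad h_{CD}\gamma^D_{AB}+2\sigma_{C(A}p_{B)},\qquad-\sigma_{AB}.
\]
Therefore
\[
-g(\ell,\nabla^g_{v_A}v_B)=-\partial_A\partial_BG+\tfrac12(\partial_xg)(v_A,v_B)+\gamma^C_{AB}p_C+2p_{(A}\sigma_{B)}{}^Cp_C-\tfrac12p^Cp_C\,\sigma_{AB}.
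\]
Up to a multiple of $h$, the restriction of $\partial_xg$ to $T\scri$ can be written as
\begin{equation}\label{c}
c=C_{AB}\,dy^Ady^B-4a_A\,dy^Adu-2\kappa\,du^2 .
\end{equation}
Taking the trace-free part gives \eqref{P}. Conversely, any given $(\kappa,a_A,C_{AB})$ is realised near $x=0$ by the metric $g=2\,dx\,du+h+x\,c$.
\end{proof}

\begin{Proposition}\label{prop:affine}
A Poincar\'e operator has the form \eqref{P} in every well-adapted trivialisation, with uniquely determined $(\kappa,a_A,C_{AB})$. Poincar\'e operators exist globally. They form an affine space modelled on the symmetric two-tensors of weight one on $\scri$, taken modulo multiples of $h$.
\end{Proposition}

\begin{proof}
Locally the operator comes from an embedding, and the computation above applies in any well-adapted trivialisation. Since $m\geq2$, the terms of degree $0$, $1$ and $2$ in $p$ of $S_{AB}|_0$ determine $C_{AB}$, $a_A$ and $\kappa$. The difference of two operators is half the trace-free part of the restriction to the cut of a tensor of the form \eqref{c}. Local operators can thus be glued with a partition of unity.
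\end{proof}

Differentiating \eqref{S} gives the identity on which the main theorem rests:
\begin{equation}\label{dS}
\frac{\partial S_{AB}}{\partial p_C}=\Gamma^C_{AB}-2\eta_{(A}\delta^C_{B)},\qquad\text{where}\quad\eta_A=a_A+\Lambda_A{}^Bp_B .
\end{equation}
In an embedding, $\kappa$ is the inaffinity of $\nn$ and $\eta_A=g(\ell,\nabla^g_{v_A}\nn)$ is the rotation one-form of the cut. When the shear is non-zero, $\eta_A$ cannot vanish for all slopes. This is why it has to be part of the data.

\subsection{A family of examples}\label{ss:examples}

For $2\leq r\leq n-1$, let $\scri_r\subset\bbR^{r,1}\times\bbR^{n-r}$ be the product of the future light cone of $\bbR^{r,1}$, without its vertex, with $\bbR^{n-r}$. We take for $\nn$ the Euler vector field of the first factor, so that
\[
h=t^2g_{S^{r-1}}+|dz|^2,\qquad\nn=t\,\partial_t .
\]
The tensor $\frac12\mathcal L_\nn h=t^2g_{S^{r-1}}$ is not proportional to $h$, so the shear vanishes nowhere. We equip $\scri_r$ with the Poincar\'e operator induced by the Minkowski metric. The algebra $\mathfrak{so}(r,1)\oplus\bbR^{n-r}$ preserves this metric, the hypersurface and $\nn$. It therefore acts by symmetries of $(\bm h,\bm n,\cP)$, and the action is faithful and transitive.

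\section{Tractors on the bundle of slopes}\label{s:tractors}

Following common practice, we define tractors through their splittings and transformation rules. We will see in Proposition \ref{prop:bundle} that all null-normal connections live on one bundle, which depends only on the weak structure.

\subsection{Splittings and tractor connections}

\begin{Definition}[Tractor bundle]
A tractor bundle on $\cN$ is a vector bundle $\cT$ with a maximal atlas of local splittings
\[
\cT\simeq\bbR\oplus\cH\oplus\bbR\oplus\bbR,\qquad Y=(Y^+,Y^A,Y^-,Y^u).
\]
Each splitting is attached to a representative $(h,\nn)$. Any two are related by a composition of the following changes:
\begin{enumerate}
\item[(a)] $Y\mapsto(\Omega Y^+,\ \Omega^{-1}Y^A,\ \Omega^{-1}Y^-,\ Y^u)$, together with $(h,\nn)\mapsto(\Omega^2h,\Omega^{-1}\nn)$;
\item[(b)] $Y\mapsto(Y^+,\ Y^A+\lambda^AY^+,\ Y^--\lambda_AY^A-\frac12\lambda^A\lambda_AY^+,\ Y^u)$;
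\item[(c)] $Y\mapsto(Y^+,\ Y^A,\ Y^-,\ Y^u-kY^+)$.
\end{enumerate}
Here $\Omega$ is a function on $\scri$, while $\lambda_A$ and $k$ are fields on $\cN$.
\end{Definition}

Every such composition can be written uniquely as (a), followed by (b), followed by (c). These changes preserve the degenerate metric $2Y^+Y^-+Y^AY_A$ and the infinity tractor $I=(0,0,0,1)$. They also preserve the line spanned by $X=(0,0,1,0)$.

\begin{Definition}[Tractor connection]
A tractor connection on $\cN$ is a connection $D$ on a tractor bundle which, in every splitting, reads
\begin{equation}\label{D}
D=d+\begin{pmatrix}\rho&-\theta_B&0&0\\ \xi^A&\omega^A{}_B&\theta^A&0\\0&-\xi_B&-\rho&0\\ \beta&\pi_B&\alpha&\eta\end{pmatrix}.
\end{equation}
We require that $\theta^A$ and $\alpha$ are the canonical forms, that $\nabla=d+\omega$ preserves $h_{AB}$, and that $(\alpha,\theta^A,\pi_A)$ is a coframe of $\cN$. The dual frame is denoted by $(e_0,e_A,f^A)$. An isomorphism is a bundle isomorphism over the identity of $\cN$ which respects the atlases and the connections.
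\end{Definition}

We have $DI=\eta\,I$, so the one-form $\eta$ does not depend on the splitting. Unlike \cite{H1}, we do not require it to vanish. Substitution in \eqref{D} shows that the form of $D$ is preserved by the three changes, with
\begin{equation}\label{gauge}
\begin{array}{lllll}
\text{(a)}&\rho\mapsto\rho-d\log\Omega,&\pi_A\mapsto\Omega\,\pi_A,&e_A\mapsto e_A,&\nabla\mapsto\nabla+d\log\Omega;\\[2pt]
\text{(b)}&\rho\mapsto\rho+\lambda_A\theta^A,&\pi_A\mapsto\pi_A+\lambda_A\alpha,&e_A\mapsto e_A,&\omega^A{}_B\mapsto\omega^A{}_B+\theta^A\lambda_B-\lambda^A\theta_B;\\[2pt]
\text{(c)}&\rho\mapsto\rho,&\pi_A\mapsto\pi_A+k\,\theta_A,&e_A\mapsto e_A-kf_A,&\nabla\mapsto\nabla.
\end{array}
\end{equation}
On the lift $j$ of a cut, write $j^*\pi_A=-\chi_{AB}\theta^B$. Since $j^*\alpha=0$, these rules show that
\begin{equation}\label{PD}
(\cP_D)_{AB}:=\chi_{(AB)}\big|_0
\end{equation}
is a well-defined tensor of weight one on the cut. We call $\cP_D$ the \emph{operator of $D$}. The correspondence in Theorem \ref{thm:main} is $D\mapsto\cP_D$.

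\subsection{The flat model}

Constant matrices of the shape \eqref{D} with $\eta=0$ form the Poincar\'e algebra $\mathfrak{iso}(n,1)$. The upper block is the Lorentz algebra and the last row contains the translations. The entry $\eta$ adds the dilatations of Minkowski space.

The changes (a), (b), (c) and the orthogonal transformations of the screen generate a subgroup $Q$ of the Poincar\'e group. It is generated by the Lorentz transformations which fix the ray of $X$ and by the translations along $X$. Thus $Q$ is the stabiliser of an oriented null line, and the flat model for $\cN$ is the space of light rays. The splittings, together with orthonormal frames of $\cH$, define a principal $Q$-bundle $\mathcal G\to\cN$ of dimension $\frac12(n+1)(n+2)$.

The structure group $Carr(n)\rtimes\bbR$ of \cite{H1} contains in addition the boosts
\begin{equation}\label{boost}
Y^u\mapsto Y^u+b_AY^A,
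\end{equation}
which send $\alpha$ to $\alpha+b_A\theta^A$. By a \emph{tractor connection on $\scri$} we mean a connection of the form \eqref{D} on a bundle over $\scri$, where $\theta^A$ is the projection to $\cH$ and $\alpha(\nn)=1$, and where the splittings are related by (a), (b), (c) and \eqref{boost}. No condition is put on its curvature. For $\eta=0$ these are the Cartan connections modelled on flat null-infinity which induce $(\bm h,\bm n)$.

\subsection{Curvature}

The curvature of \eqref{D} is
\[
F=\begin{pmatrix}R&-T_B&0&0\\ \ast&R^A{}_B&T^A&0\\0&\ast&-R&0\\ \ast&U_B&T^u&d\eta\end{pmatrix}.
\]
We will not need the starred entries. The others are
\begin{equation}\label{curv}
\begin{aligned}
T^A&=d^\nabla\theta^A+\rho\wedge\theta^A,&T^u&=d\alpha+(\rho+\eta)\wedge\alpha-\theta^A\wedge\pi_A,\\
R&=d\rho-\theta^A\wedge\xi_A,&U_A&=d^\nabla\pi_A+\eta\wedge\pi_A+\xi_A\wedge\alpha+\theta_A\wedge\beta,\\
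R_{AB}&=R^\nabla_{AB}-\xi_A\wedge\theta_B-\theta_A\wedge\xi_B,
\end{aligned}
\end{equation}
where $R^\nabla$ is the curvature of $\nabla$. The matrix $F$ transforms by conjugation. Under (a), $T^u$ and $U_A$ are multiplied by $\Omega$, while $T^A$, $R$ and $R^A{}_B$ are unchanged. Under (b) and (c), the only entries of \eqref{curv} which change are
\begin{equation}\label{curvgauge}
\begin{array}{ll}
\text{(b)}&R\mapsto R+\lambda_AT^A,\qquad R_{AB}\mapsto R_{AB}+T_A\lambda_B-\lambda_AT_B,\qquad U_A\mapsto U_A+\lambda_AT^u;\\[2pt]
\text{(c)}&U_A\mapsto U_A+k\,T_A .
\end{array}
\end{equation}

\section{The tractor connection associated to a Poincar\'e operator}\label{s:normal}

This section contains the proof of the main theorem. We state the normality conditions, check that they are meaningful, and solve them in turn.

\subsection{Null-normal connections}

The rules \eqref{curvgauge} show that, when $T^A\neq0$, one cannot simply ask $U_A$ and $R$ to be horizontal. The terms containing $\pi_B$ in the next definition compensate for this.

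\begin{Definition}[Null-normal connection]\label{def:normal}
A tractor connection on $\cN$ is null-normal if, in every splitting,
\begin{enumerate}
\item[(N1)] $T^u=0$ and $T^A=\sigma^A{}_B\,\alpha\wedge\theta^B$;
\item[(N2)] the two-form $w_A:=U_A-\sigma_A{}^B\,\alpha\wedge\pi_B$ is horizontal, and $h^{AB}w_A(e_B,e_C)=0$;
\item[(N3)] the two-form $R-2\,d\eta+\sigma_A{}^B\,\theta^A\wedge\pi_B$ is horizontal;
\item[(N4)] $R^{AB}(e_A,e_B)=0$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop:inv}
Condition (N1) does not depend on the splitting. If it holds, then neither do (N2) and (N3), and (N4) is preserved by (a) and (b).
\end{Proposition}

\begin{proof}
All four conditions are homogeneous under (a), since $\sigma_A{}^B$ has weight $-1$. The forms $T^A$ and $T^u$ are unchanged by (b) and (c). Now assume (N1).

Under (b), $U_A$ and $\alpha\wedge\pi_B$ are unchanged. The form $\sigma_A{}^B\theta^A\wedge\pi_B$ changes by $-\lambda_AT^A$, which cancels the change of $R$. The vectors $e_A$ are unchanged and $T^A(e_B,e_C)=0$, so (N4) is preserved.

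Under (c), $U_A$ and $\sigma_A{}^B\alpha\wedge\pi_B$ both change by $kT_A$. The form $\sigma_A{}^B\theta^A\wedge\pi_B$ changes by $k\sigma_{AB}\theta^A\wedge\theta^B=0$. Finally, the values of a horizontal form on the $e_A$ are not affected by $e_A\mapsto e_A-kf_A$.
\end{proof}

The invariance of (N4) under (c) is proved in Proposition \ref{prop:N4}. Until the end of Section \ref{ss:form} we work in a fixed well-adapted trivialisation, with splittings attached to its representative.

\subsection{Torsion}

\begin{Proposition}\label{prop:N1}
Condition (N1) holds if and only if there is a splitting in which $\rho=0$, $\nabla$ is the screen connection \eqref{screen}, and
\begin{equation}\label{N1form}
\pi_A=\varpi_A+\eta_A\alpha,\qquad\varpi_A=dp_A-W_{AB}\theta^B,\qquad\eta=\eta_A\theta^A+\kappa\,\alpha,
\end{equation}
for some functions $\kappa$, $\eta_A$ and $W_{AB}=W_{BA}$ on $\cN$. This splitting is unique up to (c), which acts by $W_{AB}\mapsto W_{AB}-kh_{AB}$.
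\end{Proposition}

The functions $\kappa$ and $\eta_A$ will turn out to be those of \eqref{dS}, which explains the notation.

\begin{proof}
Write $\nabla$ as the screen connection plus a skew term $\nu_{AB}$. The condition on $T^A$ becomes $(\nu^A{}_B+\rho\,\delta^A_B)\wedge\theta^B=0$. Contract with a vector in $\ker\theta$ and take the trace. This shows that $\rho$ vanishes on $\ker\theta$, so a unique change (b) sets $\rho=0$. Then $\nu^A{}_B\wedge\theta^B=0$, and $\nu=0$ by the usual uniqueness argument for the Levi-Civita connection.

Next, expand
\[
\pi_A=dp_A-W_{AB}\theta^B+s_A\alpha+s_A{}^Bdp_B,\qquad\eta=\eta_A\theta^A+\kappa\alpha+\zeta^Adp_A .
\]
Then
\[
T^u=W_{AB}\,\theta^A\wedge\theta^B-s_A{}^B\,\theta^A\wedge dp_B+(\eta_A-s_A)\,\theta^A\wedge\alpha+\zeta^A\,dp_A\wedge\alpha,
\]
which vanishes exactly when \eqref{N1form} holds. The last statement follows from \eqref{gauge}.
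\end{proof}

In such a splitting
\[
f^A=\frac{\partial}{\partial p_A},\qquad e_A=v_A+W_{AB}f^B,\qquad e_0=\partial_u-\eta_Af^A,\qquad d\alpha=\theta^A\wedge\varpi_A .
\]
The differential of a function $\varphi$ is $d\varphi=e_A(\varphi)\theta^A+\partial_u\varphi\,\alpha+f^A(\varphi)\varpi_A$.

\subsection{The remaining conditions}

We keep the splitting of Proposition \ref{prop:N1} and expand the two remaining unknowns as
\[
\xi_A=\xi_{AB}\theta^B+x_A{}^B\pi_B+\phi_A\alpha,\qquad\beta=\beta_A\theta^A+b^A\varpi_A+\beta_0\alpha .
\]
We also set
\begin{equation}\label{M}
M_{AB}=\partial_uW_{AB}+e_B(\eta_A)-\Gamma^C_{AB}\eta_C+\eta_A\eta_B .
\end{equation}

\begin{Proposition}\label{prop:N23}
Conditions (N2) and (N3) hold if and only if
\begin{gather}
f^B(\kappa)=0,\qquad f^B(\eta_A)=\kappa\delta_A^B-\sigma_A{}^B,\qquad f^C(W_{AB})=\Gamma^C_{AB}-2\eta_{(A}\delta^C_{B)}-h_{AB}b^C,\label{vertical}\\
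x_A{}^B=-\sigma_A{}^B,\qquad\xi_{AB}=-M_{AB}-\beta_0h_{AB},\qquad\phi_A=2\,d\eta(e_0,e_A),\label{xi}\\
\beta_C=\frac1{m-1}\,h^{AB}\big(e_B(W_{AC})-e_C(W_{AB})\big).\label{beta}
\end{gather}
\end{Proposition}

\begin{proof}
From \eqref{screen} and \eqref{N1form} we get
\begin{align*}
d^\nabla\varpi_A&=\theta^B\wedge dW_{AB}-\big(\Gamma^C_{AB}\theta^B+\sigma_A{}^C\alpha\big)\wedge\varpi_C,\\
d^\nabla(\eta_A\alpha)&=\big(d\eta_A-\Gamma^C_{AB}\eta_C\theta^B\big)\wedge\alpha+\eta_A\,\theta^B\wedge\varpi_B,\\
\eta\wedge\pi_A&=\eta_B\,\theta^B\wedge\varpi_A+\kappa\,\alpha\wedge\varpi_A+\eta_A\eta_B\,\theta^B\wedge\alpha .
\end{align*}
Put $q_A{}^B=\kappa\delta^B_A-\sigma_A{}^B-f^B(\eta_A)$. Adding $\xi_A\wedge\alpha+\theta_A\wedge\beta$ to the sum of these three lines gives
\begin{align*}
U_A={}&\big(f^C(W_{AB})-\Gamma^C_{AB}+2\eta_{(A}\delta^C_{B)}+h_{AB}b^C\big)\,\theta^B\wedge\varpi_C+\big(q_A{}^B-x_A{}^B\big)\,\alpha\wedge\varpi_B\\
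&+\big(M_{AB}+\xi_{AB}+\beta_0h_{AB}\big)\,\theta^B\wedge\alpha+\big(e_C(W_{AB})+h_{AB}\beta_C\big)\,\theta^B\wedge\theta^C .
\end{align*}
Since $\alpha\wedge\pi_B=\alpha\wedge\varpi_B$, condition (N2) is equivalent to four equations. They are the last equation of \eqref{vertical}, the second equation of \eqref{xi}, equation \eqref{beta}, and
\begin{equation}\label{x1}
x_A{}^B=q_A{}^B-\sigma_A{}^B .
\end{equation}

For (N3) we use $R=-\theta^A\wedge\xi_A$ and $d\eta=d\eta_A\wedge\theta^A+d\kappa\wedge\alpha+\kappa\,\theta^A\wedge\varpi_A$. The two-form in (N3) vanishes identically on $(f^A,f^B)$. On the other pairs which must be tested, its values are
\[
(e_0,f^B):\ 2f^B(\kappa),\qquad(e_0,e_A):\ \phi_A-2\,d\eta(e_0,e_A),\qquad(e_A,f^B):\ -x_A{}^B-2q_A{}^B-\sigma_A{}^B .
\]
Given \eqref{x1}, the last expression equals $-3q_A{}^B$. The vanishing of these three values, together with \eqref{x1}, is therefore equivalent to the remaining equations of \eqref{vertical} and \eqref{xi}.
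\end{proof}

\begin{Proposition}\label{prop:N4}
If (N1)--(N3) hold, then (N4) does not depend on the splitting.
\end{Proposition}

\begin{proof}
By Propositions \ref{prop:inv} and \ref{prop:N1}, it is enough to consider a change (c) between two splittings of the form \eqref{N1form}. This change fixes $R_{AB}$ and sends $e_A$ to $e_A-kf_A$. From \eqref{screen}, \eqref{curv} and $\xi_A(f^B)=-\sigma_A{}^B$ we find $R_{AB}(f^C,f^D)=0$ and
\[
R_{AB}(f_D,e_C)=h_{BD}\sigma_{AC}-h_{AD}\sigma_{BC}+h_{BC}\sigma_{AD}-h_{AC}\sigma_{BD}.
\]
Every complete contraction of this tensor is a multiple of $\sigma^A{}_A=0$. Hence $R^{AB}(e_A,e_B)$ is unchanged.
\end{proof}

\subsection{Explicit form of null-normal connections}\label{ss:form}

\begin{Proposition}\label{prop:form}
A tractor connection is null-normal over the domain of a well-adapted trivialisation if and only if it has a splitting of the following form, for some $(\kappa,a_A,C_{AB})$ as in Definition \ref{def:P}. The form $\rho$ vanishes, $\nabla$ is the screen connection, and
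\begin{equation}\label{form}
\begin{aligned}
\eta&=\eta_A\theta^A+\kappa\,\alpha,\\
\pi_A&=dp_A-S_{AB}\theta^B+\eta_A\alpha,\\
\xi_A&=\Big(\frac{P+M}{m}h_{AB}-M_{AB}\Big)\theta^B-\sigma_A{}^B\pi_B+2\,d\eta(e_0,e_A)\,\alpha,\\
\beta&=\frac1{m-1}h^{AB}\big(e_B(S_{AC})-e_C(S_{AB})\big)\theta^C-\frac{P+M}{m}\,\alpha .
\end{aligned}
\end{equation}
Here $S_{AB}$ and $\eta_A$ are given by \eqref{S} and \eqref{dS}, $M_{AB}$ is given by \eqref{M} with $W_{AB}=S_{AB}$, and
\[
M=h^{AB}M_{AB},\qquad P=\frac{1}{2(m-1)}\,R^{\nabla\,AB}(e_A,e_B).
\]
This splitting is unique, and $\cP_D$ is the Poincar\'e operator with data $(\kappa,a_A,C_{AB})$.
\end{Proposition}

\begin{proof}
Let $D$ be null-normal. The fibres of $\cN$ are affine spaces, so we can integrate \eqref{vertical} along them. The first equation says that $\kappa$ is a function on $\scri$. The second then gives $\eta_A=a_A+\Lambda_A{}^Bp_B$, with $a_A$ independent of $p$.

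Let $S^0_{AB}$ be the polynomial \eqref{S} with these $\kappa$, $a_A$ and with $C_{AB}=0$. By \eqref{dS}, the third equation reads
\[
f^C(W_{AB}-S^0_{AB})=-h_{AB}b^C .
\]
The trace-free part of $W_{AB}-S^0_{AB}$ is thus independent of $p$, and we call it $\frac12C_{AB}$. A unique change (c) removes the trace part. After this change, $W_{AB}=S_{AB}$ and $b^C=0$.

By \eqref{curv} we have $R^{AB}(e_A,e_B)=2(m-1)(P-h^{AB}\xi_{AB})$. In view of \eqref{xi}, condition (N4) is equivalent to $\beta_0=-(P+M)/m$. This yields \eqref{form}. The conditions $\rho=0$ and $W_{AB}=S_{AB}$ have used up the changes (b) and (c), so the splitting is unique.

Conversely, the connection \eqref{form} satisfies (N1) by Proposition \ref{prop:N1}. It satisfies (N2) and (N3) by Proposition \ref{prop:N23} and \eqref{dS}, and it satisfies (N4) by the previous paragraph. By Propositions \ref{prop:inv} and \ref{prop:N4}, the four conditions then hold in every splitting. Finally, $j^*\pi_A=(\partial_A\partial_BG-S_{AB})\,dy^B$ on the cut $u=G(y)$, so \eqref{PD} coincides with \eqref{P}.
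\end{proof}

The function $2(m-1)P$ has a simple meaning. It is the scalar curvature of a cut at a point where $G=u$, $\partial_AG=p_A$ and $\partial_A\partial_BG=S_{AB}$.

\subsection{Equivalence with Poincar\'e operators}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:form}, the operator of a null-normal connection is a Poincar\'e operator. Isomorphic connections clearly have the same operator.

Suppose that $D_1$ and $D_2$ are null-normal and have the same operator. In a well-adapted trivialisation they have the same data $(\kappa,a_A,C_{AB})$, by Proposition \ref{prop:affine}. They therefore have the same expression \eqref{form}, and identifying the two splittings gives a local isomorphism. Any isomorphism must carry the splitting of Proposition \ref{prop:form} for $D_1$ to the one for $D_2$, because these splittings are unique. The local isomorphisms are thus unique, and they glue to a unique global one.

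Now let $\cP$ be a Poincar\'e operator. Cover $\scri$ by well-adapted trivialisations. Over each of them, \eqref{form} defines a null-normal connection with operator $\cP$. Over an overlap, these connections are related by the unique isomorphism just constructed. Uniqueness implies the cocycle condition on triple overlaps. The local connections therefore glue to a null-normal connection on $\cN$ with operator $\cP$.
\end{proof}

\begin{Proposition}\label{prop:bundle}
The tractor bundles underlying all null-normal connections are canonically identified with a single bundle, which depends only on $(\bm h,\bm n)$.
\end{Proposition}

\begin{proof}
In Proposition \ref{prop:N1}, fix the change (c) by the alternative condition $h^{AB}(W_{AB}-\Gamma^C_{AB}p_C)=0$. On any cut, the trace of $j^*\pi_A$ is then $\Delta_hu$, the Laplacian of the restriction of $u$ to the cut. Consider a second well-adapted trivialisation, with representative $\hat h=\Omega^2h$ and coordinate $\hat u$. By \eqref{gauge}, the two splittings differ by the changes (a), (b), (c) with parameters
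\[
\Omega,\qquad\lambda_A\theta^A=d\log\Omega,\qquad m\,j^*k=\Delta_{\hat h}\hat u-\Omega^{-1}\Delta_hu .
\]
Every point of $\cN$ lies on the lift of a cut. These equations thus determine the transition functions, and they do not involve $D$.
\end{proof}

\subsection{A Cartan connection for the Poincar\'e group}

A null-normal connection preserves only the line of $I$. The one-form $\eta$ can however be traded for torsion. In any splitting put
\[
\eta_A=\eta(e_A),\qquad\kappa=\eta(e_0),\qquad\kappa_A=(d\kappa-\kappa\rho)(e_A).
\]
By \eqref{form} and \eqref{gauge}, the forms $\eta$, $\rho$ and $d\kappa$ annihilate the $f^A$. It follows that $\eta_A$ and $\kappa$ are invariant under (b) and (c), and have weights $0$ and $-1$. In particular $\Lambda$ is a tensor of weight $-1$ on $\scri$. The quantity $\kappa_A$ has weight $-1$, is invariant under (c), and changes by $-\kappa\lambda_A$ under (b).

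\begin{Proposition}\label{prop:poincare}
Let $D$ be null-normal. Keep $\nabla$, $\theta^A$ and $\alpha$, and set
\[
\rho'=\rho-\kappa\alpha,\qquad\xi'_A=\xi_A+\kappa_A\alpha,\qquad\pi'_A=\pi_A+\eta_A\alpha,\qquad\beta'=\beta-\eta^A\pi_A,\qquad\eta'=0 .
\]
This defines a tractor connection $D'$ with $D'I=0$, that is, a Cartan connection on $\mathcal G$ with values in $\mathfrak{iso}(n,1)$. It has the same operator as $D$, and so determines $D$. Moreover
\[
T'^A=-\Lambda^A{}_B\,\alpha\wedge\theta^B,\qquad T'^u=2\,\alpha\wedge\eta_A\theta^A .
\]
These two forms vanish if and only if $\sigma_{AB}$, $\kappa$ and $a_A$ vanish, and then $D'=D$.
\end{Proposition}

\begin{proof}
We check that the difference $D'-D$, with entries $\delta\rho$, $\delta\xi_A$, $\delta\pi_A$, $\delta\beta$, $\delta\eta$, transforms by conjugation. For (a), these entries must have weights $0,0,1,-1,0$, and they do. For (b), the only changes must be
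\[
\delta\xi_A\mapsto\delta\xi_A+\lambda_A\delta\rho,\qquad\delta\beta\mapsto\delta\beta-\lambda^A\delta\pi_A .
\]
They follow from the rules for $\kappa_A$ and $\pi_A$. For (c), the only change must be
\[
\delta\beta\mapsto\delta\beta+k(\delta\eta-\delta\rho)=\delta\beta-k\,\eta_A\theta^A,
\]
which follows from $\pi_A\mapsto\pi_A+k\theta_A$. The operator is unchanged because $j^*\alpha=0$. The torsion is read off from \eqref{curv} and (N1). Finally, since the shear is trace-free, $\Lambda=0$ is equivalent to $\kappa=0$ and $\sigma_{AB}=0$.
\end{proof}

\section{Tractor connections on the Carroll manifold itself}\label{s:descent}

We now prove the three parts of Theorem \ref{thm:descent}.

\subsection{Recovering null-infinity}

\begin{proof}[Proof of Theorem \ref{thm:descent}(i)]
We have $DI=0$ if and only if $\kappa=0$ and $a_A+\Lambda_A{}^Bp_B=0$ for all $p$. This means that $\sigma_{AB}$, $\kappa$ and $a_A$ vanish.

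Assume that they do. Then $h_{AB}$ does not depend on $u$, $\nabla$ is its Levi-Civita connection, and $S_{AB}=\frac12C_{AB}+\gamma^C_{AB}p_C$. The expressions \eqref{form} reduce to
\begin{gather*}
\pi_A=\nabla p_A-\tfrac12C_{AB}\theta^B,\qquad\xi_A=\Big(\frac Pmh_{AB}-\frac12\partial_uC_{AB}\Big)\theta^B,\\
\beta=\frac1{m-1}\Big(\frac12\nabla^BC_{AB}+\frac12p^B\partial_uC_{AB}-\mathrm{Ric}_{AB}\,p^B\Big)\theta^A-\frac Pm\,\alpha,
\end{gather*}
where the divergence is taken at fixed $u$. Replace the component $Y^u$ by $Y^u+p_AY^A$. The first three rows of \eqref{D} are unchanged, and they do not involve $p$. The last row becomes $(\beta+p^A\xi_A,\ \pi_B-\nabla p_B,\ \alpha+p_A\theta^A,\ 0)$. Using $h^{AB}\mathrm{Ric}_{AB}=2(m-1)P$, this equals
\[
\Big(-\psi-\frac1{m-1}E_{AB}\,p^A\theta^B,\quad-\frac12C_{BC}\theta^C,\quad du,\quad0\Big),
\]
with
\[
\psi=\frac Pm\,du-\frac1{2(m-1)}\nabla^BC_{AB}\,\theta^A,\qquad E_{AB}=\mathrm{Ric}_{AB}\big|_0+\frac{m-2}2\,\partial_uC_{AB}.
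\]
If $E_{AB}=0$, the whole matrix is pulled back from $\scri$. Entry by entry, it is the null-normal connection of \cite{H1}, where $\xi$ is defined with the opposite sign. If $E_{AB}\neq0$, the contraction of the curvature with $f_A$ has the non-zero entry $-\frac1{m-1}E_{AB}\theta^B$. This is impossible for a pull-back, since $f_A$ is vertical.

For $m=2$ the tensor $E_{AB}$ vanishes identically. For $m\geq3$ it vanishes exactly when $-\frac12\partial_uC_{AB}=\frac1{m-2}\mathrm{Ric}_{AB}|_0$, and the right-hand side is the trace-free Schouten tensor.
\end{proof}

The restriction on Poincar\'e operators found in \cite{H1} for $n\geq4$ is thus the condition for descent from $\cN$ to $\scri$.

\subsection{The generic case}

\begin{proof}[Proof of Theorem \ref{thm:descent}(ii)]
Where $\Lambda$ is invertible, the invariant equation $\eta_A=0$ has the unique solution $\bar p=-\Lambda^{-1}a$. This defines a natural section of $\cN\to\scri$. The pull-back of $D$ by this section is a tractor connection on $\scri$ with
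\[
\eta=\kappa\,\alpha,\qquad T^A=\sigma^A{}_B\,\alpha\wedge\theta^B,\qquad\alpha=du-\bar p_Ady^A .
\]
It preserves $I$ if and only if $\kappa=0$.

It remains to recover $\cP$. First, $\kappa=\eta(\nn)$. A boost \eqref{boost} fixes $\eta$ and $T^A$ and adds $b_A\theta^A$ to $\alpha$. At a point where $\kappa\neq0$, the first displayed equation therefore singles out $\alpha$. At a point where $\kappa=0$ the shear is invertible, and the second equation singles out $\alpha$ because $m\geq2$. We thus know $\bar p$, and hence $a=-\Lambda\bar p$. The splittings with this $\alpha$ differ only by (a), (b) and (c). So the restriction to $\ker\alpha$ of $\pi_A=d\bar p_A-S_{AB}(\bar p)\,\theta^B$ is known up to a pure trace, and this determines $C_{AB}$.
\end{proof}

For example, if $n=3$ and $\kappa=0$, then $\Lambda$ is invertible wherever the shear is non-zero. On that set we obtain a Cartan connection with the same homogeneous model as in \cite{H1}.

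\subsection{An obstruction}

We say that a Lie algebra of symmetries \emph{preserves} a tractor connection if its action lifts to an action on $\cT$ which respects the atlas and $D$. A construction which commutes with local diffeomorphisms produces a connection preserved by all symmetries of $(\bm h,\bm n,\cP)$.

\begin{proof}[Proof of Theorem \ref{thm:descent}(iii)]
Take the example $\scri_2$ of Section \ref{ss:examples}. Suppose that $\mathfrak a=\mathfrak{so}(2,1)\oplus\bbR^{n-2}$ preserves a tractor connection $D$ on $\scri_2$, and fix a point $o$. Choose a basis $Z_+,Z_0,Z_-$ of $\mathfrak{so}(2,1)$ with
\[
[Z_0,Z_\pm]=\pm2Z_\pm,\qquad[Z_+,Z_-]=Z_0,
\]
such that $Z_+$ is a null rotation fixing $o$. Then $Z_0$ is a boost along the generator through $o$, and it does not vanish at $o$.

For $Z\in\mathfrak a$, let $\mathcal L_Z$ be the lifted action on sections. The operator $\mathcal L_Z-D_Z$ is algebraic, and we denote by $\mu(Z)$ its value at $o$. In a splitting, $\mu(Z)$ is a matrix of the shape \eqref{D}, and its entries in the positions of $\theta$ and $\alpha$ are $-\theta(Z)$ and $-\alpha(Z)$. Invariance gives
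\[
[\mathcal L_{Z_+},\mathcal L_Z-D_Z]=\mathcal L_{[Z_+,Z]}-D_{[Z_+,Z]} .
\]
Since $Z_+$ vanishes at $o$, it follows that
\begin{equation}\label{mu}
\mu([Z_+,Z])=[\varepsilon,\mu(Z)],\qquad\varepsilon:=\mu(Z_+).
\end{equation}
Let $\rho_0,\omega_0,\xi_0,\pi_0,\eta_0$ be the entries of $\varepsilon$ in the corresponding positions of \eqref{D}. Its entries in the positions of $\theta$ and $\alpha$ are zero.

On the entries $(v,s)$ in the positions of $(\theta,\alpha)$, the commutator with $\varepsilon$ acts as
\[
(v,s)\longmapsto\big((\omega_0+\rho_0)v,\ (\rho_0+\eta_0)s+\pi_0\cdot v\big).
\]
The map $\mathrm{ad}\,Z_+$ is nilpotent and $\mathfrak a$ is transitive, so by \eqref{mu} this linear map is nilpotent. As $\omega_0$ is skew, this forces $\rho_0=0$, $\omega_0=0$ and $\eta_0=0$.

Next apply \eqref{mu} to a non-zero translation $Z\in\bbR^{n-2}$. It commutes with $Z_+$, and its entry $v$ is non-zero. The first two diagonal blocks of $[\varepsilon,\mu(Z)]=0$ are
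\[
v\cdot\xi_0=0,\qquad v^A\xi_{0B}-\xi_0^Av_B=0 .
\]
Hence $\xi_0=0$, and $\varepsilon$ is a pure translation of the model. The translations form an abelian ideal, so $(\mathrm{ad}\,\varepsilon)^2=0$. Then \eqref{mu} gives
\[
-2\varepsilon=\mu\big([Z_+,[Z_+,Z_-]]\big)=0,\qquad\text{and so}\qquad\mu(Z_0)=[\varepsilon,\mu(Z_-)]=0 .
\]
This contradicts the fact that $Z_0$ does not vanish at $o$.
\end{proof}

The argument uses no condition on the curvature. It therefore excludes every possible choice of normalisation on $\scri$.

\section{Symmetries}\label{s:sym}

Shear alone does not make the weak structure rigid. On $\scri_2$, with $\varphi$ the angle on the circle, all the maps $(\varphi,t)\mapsto(\Phi(\varphi),t/\Phi'(\varphi))$ with $\Phi'>0$ preserve $h$ and $\nn$. We now show that a Poincar\'e operator cuts this down to a small finite-dimensional algebra.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
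By Theorem \ref{thm:main}, each element of $\mathfrak s$ lifts uniquely to a $Q$-invariant vector field on $\mathcal G$ which preserves $D$. The lift also preserves the Cartan connection of Proposition \ref{prop:poincare}, which is a coframe on $\mathcal G$. It is therefore determined by its value at any one point. This gives $\dim\mathfrak s\leq\dim\mathcal G=\frac12(n+1)(n+2)$. Equality holds for the null-infinity of Minkowski space \cite{H1}.

Now work over the open set where $\sigma_{AB}\neq0$. There is a preferred splitting on it, obtained in three steps.
\begin{enumerate}
\item The condition $\sigma^A{}_B\sigma^B{}_A=1$ fixes the change (a).
\item The condition $\rho(e_A)=0$ fixes the change (b). It is not affected by (c), because $\rho(f^A)=0$.
\item By \eqref{screen}, \eqref{dS} and \eqref{gauge}, we have $\nabla_{f_B}\eta_A=\Lambda_{AB}$ in every splitting. The change (c) thus sends $\nabla_{e_B}\eta_A$ to $\nabla_{e_B}\eta_A-k\Lambda_{AB}$. As $\Lambda\neq0$, the condition $\Lambda^{AB}\nabla_{e_B}\eta_A=0$ fixes (c).
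\end{enumerate}
The lifted symmetries are consequently tangent to the sub-bundle $\mathcal G_0\subset\mathcal G$ of orthonormal frames in this splitting. Its dimension is $2m+1+\frac12m(m-1)$.

On $\mathcal G_0$, the lifts annihilate the frame components of $\sigma_{AB}$ and the function $\eta^A\eta_A$. We claim that these functions have rank at least $m$ at some point. The shear is non-zero and trace-free, so it has at least two eigenspaces. Its stabiliser in $\mathfrak{so}(m)$ is then contained in some $\mathfrak{so}(l)\oplus\mathfrak{so}(m-l)$ with $0<l<m$, and its orbit has dimension at least $l(m-l)\geq m-1$. The function $\eta^A\eta_A$ is constant along the rotations of the frame. On the other hand,
\[
f^B(\eta^A\eta_A)=2\,(\Lambda a+\Lambda^2p)^B
\]
in a well-adapted trivialisation. This is non-zero for some $p$, because $\Lambda$ is symmetric and non-zero. The claim follows, and evaluating the lifts at such a point gives
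\[
\dim\mathfrak s\leq 2m+1+\tfrac12m(m-1)-m=\tfrac12n(n-1)+1 .
\]
The example $\scri_{n-1}$ has non-zero shear and admits $\mathfrak{so}(n-1,1)\oplus\bbR$, which has exactly this dimension.
\end{proof}

\section{Conclusion and outlook}

The correspondence between Poincar\'e operators and null-normal connections holds on every conformal Carroll manifold of dimension $n\geq3$, provided the connection is placed on the bundle of slopes. The formulas \eqref{form} are smooth across the points where the shear vanishes or changes rank. They apply equally to null-infinity, to horizons and to expanding wave fronts. The geometry of \cite{H1} is singled out by two properties: the infinity tractor is parallel, and the connection descends.

Two questions remain open. Theorem \ref{thm:descent}(iii) concerns the full class of Poincar\'e operators, and there may be subclasses other than those of parts (i) and (ii) which admit natural connections on $\scri$. Also, a Poincar\'e operator records only one transverse derivative of the space-time metric. Our connection, like that of \cite{H1}, therefore does not capture the radiation at null-infinity in more than four space-time dimensions. Doing so would require an operator on cuts which records higher transverse derivatives.

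\end{document}
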